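\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Llow}{\underline{L}}
\newcommand{\Lup}{\overline{L}}

\title{Fundamental Limits of Covert Communication\\ over Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to first order, how much information can be sent covertly over a finite-alphabet channel with exponentially fading memory, such as a hidden-Markov or intersymbol-interference channel. The square-root law holds if and only if some sliding-window statistic of the outputs responds to every input in proportion to its weight. In that case we give the scaling constant exactly, both as a supremum over input bursts and as an infimum over such statistics. When the law fails, the throughput in $n$ channel uses is at least of order $n^{2/3}$, so no growth rate strictly between $\sqrt n$ and $n^{2/3}$ occurs. The throughput need not then be linear: for a two-state binary channel it has order exactly $n^{6/7}$. One formula gives the throughput in all these regimes. Finally, no algorithm can decide whether a given finite-state channel obeys the square-root law or supports a positive covert rate.
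\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{covert communication}, or communication with \emph{low probability of detection (LPD)}, a transmitter must deliver a message while an adversary remains unable to tell whether it is switched on. Over Gaussian channels \cite{bash} and binary symmetric channels \cite{che}, $n$ channel uses carry on the order of $\sqrt n$ covert nats. Wang, Wornell, and Zheng \cite{wwz} and Bloch \cite{bloch} extended this square-root law to discrete memoryless channels (DMCs). The picture in \cite{wwz} is a dichotomy. If a mixture of the nonzero inputs imitates the ``off'' input, the rate is positive. Otherwise the square-root law holds, with an explicit constant $L$.

The closing section of \cite{wwz} suggests that channel memory is one reason why practical systems appear to beat this law, and leaves the matter for further research. Several special cases have been treated. A noise level that is unknown and stays fixed throughout the transmission can allow a positive rate \cite{che14,lee}. Gaussian noise with memory reduces to white noise by a linear change of variables \cite{bouette}. Scaling laws for block fading are studied in \cite{ramtin}. To our knowledge, however, neither a criterion for the square-root law nor the value of $L$ has been known for the standard discrete models with memory, including the Gilbert--Elliott channel.

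The usual way of treating memory is to cut a good input process into long blocks and to neglect what happens at their ends. That does not work here. Switching the input on or off can cost a constant amount of relative entropy, and a constant is the budget for the \emph{whole} transmission. Our main tools are two lemmas (Lemmas~\ref{lem:cut} and~\ref{lem:soft}) which show that a cut is nearly free if its position is random. With them we obtain the following results.
\begin{itemize}
\item We find a necessary and sufficient condition for the square-root law, and two exact expressions for $L$. Restricted to windows of length $m$, they bracket $1/L$ to within $O(m^{-1/2})$ (Theorem~\ref{thm:L}). Isolated pulses, which are optimal for DMCs, can lose an arbitrarily large factor.
\item When the law fails, at least order $n^{2/3}$ nats can be sent (Theorem~\ref{thm:gap}).
\item Whatever its order of growth, the throughput is given to within a factor $1+o(1)$ by an optimization over stationary inputs (Theorem~\ref{thm:all}). This identifies exactly when the rate is positive.
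\item The dichotomy of \cite{wwz} is false with memory: a channel with two inputs, two outputs, and two states has throughput of order $n^{6/7}$ (Theorem~\ref{thm:67}).
\item For DMCs the two cases are told apart by a linear program. For finite-state channels no algorithm tells them apart (Theorem~\ref{thm:undec}).
\end{itemize}

Apart from the memory, our setting is that of \cite{wwz}. The legitimate parties share an unlimited secret key, the adversary sees what the receiver sees, and detectability is measured by relative entropy. Theorem~\ref{thm:L} also holds when the two observe different channels; see Section~\ref{sec:conclusion}.

In steganography, a square-root law and a Fisher-information constant are known for Markov covers \cite{fkf,ff}. Those results concern embeddings that modify the cover symbols independently. Here the input may have any dependence structure, and the new phenomena come from this freedom. We also borrow from Verd\'u's capacity per unit cost \cite{verdu} the idea that a rarely used signal is worth its relative entropy from the idle output.

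Section~\ref{sec:setup} sets up the problem and collects basic estimates. Section~\ref{sec:L} determines $L$ and proves the gap. Section~\ref{sec:all} gives the general formula. Sections~\ref{sec:67} and~\ref{sec:undec} treat the $n^{6/7}$ law and undecidability, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Problem Formulation}\label{sec:setup}

The alphabets $\set X$ and $\set Y$ are finite, and $0\in\set X$ is the ``off'' symbol. Time runs over $\mathbb Z$. The channel is a time-invariant law $W(y_t|x^t,y^{t-1})$, where $x^t$ and $y^{t-1}$ are the semi-infinite pasts.

\begin{condition}\label{con:fade}
There are constants $w_0>0$, $C_0$, and $\theta\in(0,1)$ such that $W\ge w_0$, and such that changing the inputs and outputs before time $t-k$ changes $W(y_t|x^t,y^{t-1})$ by at most $C_0\theta^k$.
\end{condition}

By Lemma~\ref{lem:local} below, each $x\in\set X^{\mathbb Z}$ then induces a unique output law $Q_x$ on $\set Y^{\mathbb Z}$. We write $Q_0$ for the idle law and $Q_X$ for the law induced by a random input $X$. As in \cite{wwz}, we exclude inputs that are mere copies of ``off.''

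\begin{condition}\label{con:vis}
If $x$ is not the all-zero sequence, then $Q_x\ne Q_0$.
\end{condition}

Both conditions are assumed throughout. Condition~\ref{con:fade} holds for a finite-state channel $P(s'|x,s)P(y|x,s,s')$ \cite{gallager} if the second factor is positive and, for some $r$, the set of states reachable with $r$ given inputs does not depend on the initial state. Indeed, in any product of $r$ transition matrices each column is then zero or strictly positive, so the posterior of the state forgets exponentially fast by Birkhoff's contraction theorem \cite{birkhoff}. This covers noise or fading driven by an irreducible aperiodic Markov chain, finite intersymbol interference, and their combinations.

Let $D_n(X)$ be the relative entropy between the laws of $Y_1^n$ under $Q_X$ and under $Q_0$, and let $D_\infty(X)\triangleq D(Q_X\|Q_0)$. Logarithms are natural. A code of blocklength $n$ has codewords that vanish outside $[1,n]$, and its decoder sees $Y_1^n$. The code is drawn at random using the key. With $X$ the codeword of a uniform message, the LPD constraint is
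\begin{equation}\label{eq:LPD}
D_n(X)\le\delta ,
\end{equation}
where $\delta>0$ is fixed.\footnote{The codes we construct satisfy the stronger constraint $D_\infty(X)\le\delta$.} Let $K_n(\delta,\epsilon)$ be the largest logarithm of the number of messages under \eqref{eq:LPD} with average error probability at most $\epsilon\in(0,1)$. Following \cite{wwz}, define
\begin{equation}\label{eq:defL}
L\triangleq\lim_{\epsilon\downarrow0}\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}{\sqrt{n\delta}} .
\end{equation}

\subsection{Locality}

The letters $c$ and $C$ denote positive constants that depend only on the channel and may change from line to line. We enlarge $\theta<1$ finitely many times.

A \emph{burst} is a nonzero input $u$ with a finite number $|u|$ of nonzero symbols. We write $x[a,b]$ for $x$ with all symbols outside $[a,b]$ set to $0$. For an interval $I$, let $\Lambda_x^I$ be the likelihood ratio of $Q_x$ to $Q_0$ on $Y_I$. Put
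\[
\imath_t(x,y)\triangleq\log\frac{W(y_t|x^t,y^{t-1})}{W(y_t|0,y^{t-1})},\qquad
d_t(x)\triangleq\E_x[\imath_t(x,Y)]\ge0 ,
\]
where $\E_x$ is expectation under $Q_x$. For a burst, or for $u=0$, put
\[
\Lambda_u\triangleq\frac{\mathrm dQ_u}{\mathrm dQ_0}=\exp\sum_t\imath_t(u,\cdot),\qquad
J(u)\triangleq D(Q_u\|Q_0)=\sum_td_t(u).
\]

\begin{lemma}\label{lem:local}
The following hold for all $k\ge0$.
\begin{enumerate}
\item[(a)] Let two input--output histories up to time $s$ be followed by the same inputs. The two conditional laws of $(Y_t)_{t>s+k}$ agree up to a factor $e^{O(\theta^k)}$. If the histories agree in their last $k$ places, so do the laws of $(Y_t)_{t>s}$, up to the same factor.
\item[(b)] If $x$ and $x'$ agree on $[a-k,b]$, then $\Lambda_x^{[a,b]}=\Lambda_{x'}^{[a,b]}e^{O(\theta^k)}$.
\item[(c)] If $u$ is supported in $[a+k,b-k]$, then $\Lambda_u=\Lambda_u^{[a,b]}e^{O(\theta^k)}$.
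\item[(d)] If $x$ and $x'$ agree on $[t-k,t]$, then $|d_t(x)-d_t(x')|\le C\theta^k$. Moreover, for some $\kappa>0$, all bursts satisfy $\kappa|u|\le J(u)\le C|u|$.
\end{enumerate}
In (b) and (c) we may take $b=\infty$ if the inputs are eventually zero.
\end{lemma}

\begin{IEEEproof}
For the second claim in (a), the transition probabilities $j$ steps after $s$ have ratio $e^{O(\theta^{k+j})}$, and we multiply these ratios.

For the first claim, couple the outputs maximally step by step, as in \cite{bfg}. After $j$ consecutive agreements, a disagreement has probability at most $\min\{1-w_0,C\theta^j\}$. So, from any moment, no further disagreement occurs with probability at least $c$, and the next one occurs exactly $j$ steps later with probability at most $C\theta^j$. The time of the last disagreement therefore has a uniform exponential tail. Now take an event about $(Y_t)_{t>s+k}$. By the second claim, its probabilities given the possible histories up to $s+k$ are all within a constant factor of one number $p$. For the two coupled histories they differ by $O(p\theta^{k/2})$, unless a disagreement occurs after $s+k/2$. Averaging proves (a) with a larger $\theta$.

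Letting $s\to-\infty$ gives existence and uniqueness of $Q_x$, and (b) follows from (a) and causality. For (c), Condition~\ref{con:fade} shows that changing $y$ outside $[a,b]$ changes $\sum_t\imath_t(u,y)$ by $O(\theta^k)$.

For (d), $\imath_t$ is within $O(\theta^{k/2})$ of a function of the inputs and outputs in $[t-k/2,t]$, to which we apply (b). Taking $x'=0$ gives $J(u)\le C|u|$. If $d_t(x)=0$ for all $t$, then $Q_x$ has the idle transition probabilities, so $Q_x=Q_0$ and $x=0$. By continuity and compactness, there is thus an $r$ such that $\sum_{|t|\le r}d_t(x)\ge c$ whenever $x_0\ne0$. Summing over the nonzero positions of $u$ gives $(2r+1)J(u)\ge c|u|$.
\end{IEEEproof}

Part (a) has two consequences that we use by name.
\begin{itemize}
\item \emph{Mixing:} under $Q_x$, the outputs before and after a gap of length $k$ are independent up to a factor $e^{O(\theta^k)}$.
\item \emph{Near-Markov property:} under $Q_0$, they are conditionally independent given the outputs in the gap, up to a factor $e^{O(\theta^k)}$.
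\end{itemize}
We also use the following elementary fact. If two probability densities agree up to a factor $e^{O(\tau)}$, $\tau\le1$, and their logarithms are bounded by $B\ge1$, then their relative entropies differ by $O(\tau B)$.

By (a) and (d), every deterministic $x$ satisfies
\begin{equation}\label{eq:add}
D_n(x)=\sum_{t=1}^nd_t(x)+O(1),\qquad J(x[a,b])=\sum_{t=a}^bd_t(x)+O(1).
\end{equation}
The mutual information $I(X;Y_1^n)$ is the average of $D_n(x)$ minus $D_n(X)$. Hence, by Fano's inequality, an optimal code satisfies
\begin{equation}\label{eq:fano}
(1-\epsilon)K_n(\delta,\epsilon)\le\sum_{t=1}^n\E\,d_t(X)+C .
\end{equation}

\subsection{Independent blocks}

All our codes come from the next lemma.

\begin{lemma}\label{lem:block}
Let $h=\lceil\log^2n\rceil$ and $n^{1/5}\le\ell\le n$. Let $U$ be a random input supported in $[1,\ell]$, where $\ell$ and $U$ may depend on $n$.
\begin{enumerate}
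\item[(a)] For large $n$ and every $k$, the input $X$ made of $k$ independent copies of $U$, separated by $h$ zeros, satisfies $D_\infty(X)\le k(D_\infty(U)+n^{-2})$.
\item[(b)] Let $V_n\triangleq(n/\ell)\,\E J(U)$. If $\varlimsup(n/\ell)D_\infty(U)<\delta$ and $V_n/\ell\to\infty$, then $K_n(\delta,\epsilon)\ge(1-o(1))V_n$ for every $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $u_j$ be the content of the $j$th block, let $I_j$ be that block extended by $\lfloor h/3\rfloor$ on each side, and let $\tau=\theta^{h/3}$. By Condition~\ref{con:fade} and Lemma~\ref{lem:local}(c),
\[
\Lambda_x=e^{O(k\tau)}\prod_j\Lambda_{u_j}^{I_j}.
\]
By independence, the likelihood ratio of $Q_X$ factorizes in the same way. The logarithm of each factor is $O(\ell)$. By Lemma~\ref{lem:local}(b), the law of $Y_{I_j}$ is within $e^{O(\tau)}$ of its law when only block $j$ is sent. Thus $D_\infty(X)\le k(D_\infty(U)+O(\ell\tau))$, which gives (a).

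In (b) we have $\ell=o(n)$, because $V_n\le Cn$. Fit $k=(1-o(1))n/\ell$ extended blocks into $[1,n]$, and draw the codewords independently with the law of $X$. By (a), the constraint \eqref{eq:LPD} holds for large $n$. By mixing, the channel from $(u_j)$ to $(Y_{I_j})$ is memoryless up to an overall factor $1+o(1)$. Its mutual information per block, $I_*$, satisfies
\[
\E J(U)-D_\infty(U)-O(\tau)\le I_*\le\E J(U),
\]
so $kI_*=(1-o(1))V_n$. Its information density per block is at most $B=C\ell$. The inequality
\[
r\log^2r\le(2+B)(r\log r-r+1),\qquad 0<r\le e^B,
\]
shows that this density has second moment at most $(2+B)I_*$. The total information density thus has variance $O(\ell V_n)=o(V_n^2)$. Chebyshev's inequality and Shannon's random-coding bound \cite{shannon} complete the proof.
\end{IEEEproof}

\section{Exact Expressions for $L$}\label{sec:L}

Let $T$ be the shift, $(Ty)_t=y_{t+1}$, and let $\|\cdot\|$ be the norm of $L^2(Q_0)$. For a function $f$ of the outputs, put
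\[
S_Nf\triangleq\sum_{t=1}^Nf\circ T^t,\qquad \sigma(f)^2\triangleq\sum_{t\in\mathbb Z}\cov_{Q_0}(f,f\circ T^t).
\]
For the functions below the covariances decay exponentially, so $S_Nf$ has variance $N\sigma(f)^2+O(1)$ when $f$ is fixed. The \emph{response} of $f$ to a burst $u$ is
\[
\Delta_u(f)\triangleq\sum_{t\in\mathbb Z}\bigl(\E_u-\E_0\bigr)[f\circ T^t]=\sum_{t\in\mathbb Z}\cov_{Q_0}(\Lambda_u,f\circ T^t).
\]
We call a function $f$ of $Y_1^m$ an \emph{$m$-radiometer} if
\begin{equation}\label{eq:radio}
\Delta_u(f)\ge J(u)\quad\text{for every burst $u$, of any length.}
\end{equation}
By Lemma~\ref{lem:local}(d), a positive multiple of $f$ is a radiometer exactly when $\inf_u\Delta_u(f)/|u|>0$.

A \emph{mixture} $\mu$ is a nonzero, nonnegative measure on finitely many bursts. We extend $J$ and $\Delta$ linearly to mixtures, and put
\[
F_\mu\triangleq\sum_u\mu(u)(\Lambda_u-1).
\]
By the Cauchy--Schwarz inequality, $|\Delta_\mu(f)|\le\sigma(F_\mu)\sigma(f)$. Define
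\begin{equation}\label{eq:Lm}
\Llow_m\triangleq\sup_\mu\frac{\sqrt2\,J(\mu)}{\sigma(F_\mu)},\qquad
\Lup_m\triangleq\inf_f\sqrt2\,\sigma(f).
\end{equation}
The supremum is over mixtures of bursts supported in $[1,m]$. The infimum is over $m$-radiometers, and is infinite if there are none.

\begin{theorem}\label{thm:L}
For every $m$,
\begin{equation}\label{eq:sandwich}
\Llow_m\le L\le\Lup_m\qquad\text{and}\qquad\frac1{\Llow_m}-\frac1{\Lup_m}\le\frac C{\sqrt m}.
\end{equation}
Consequently, with $\mu$ ranging over all mixtures and $f$ over all radiometers,
\begin{equation}\label{eq:L}
L=\sup_\mu\frac{\sqrt2\,J(\mu)}{\sigma(F_\mu)}=\inf_f\sqrt2\,\sigma(f).
\end{equation}
In particular, $L$ is positive and does not depend on $\delta$, and it is finite if and only if a radiometer exists. It is unchanged if the limit inferior in \eqref{eq:defL} is replaced by the limit superior.
\end{theorem}

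For a DMC, $\Llow_1$ is the expression in \cite[Theorem~2]{wwz}. Before the proof we give two examples with memory.

\begin{example}
A Markov noise level.
\end{example}

Let a positive law $P(y|x,s)$ be driven by an irreducible aperiodic Markov state that the input does not affect. Let $\bar W$ be its average over the stationary state distribution. Suppose $\bar W(\cdot|0)$ is not a mixture of the other rows of $\bar W$. A separating hyperplane gives a function $f$ of one output with $\Delta_u(f)\ge c|u|$. So the square-root law holds, with constant \eqref{eq:L}, however slowly the state varies. This includes every Gilbert--Elliott channel whose crossover probabilities lie in $(0,1)$ and do not average to $1/2$.

\begin{example}
Intersymbol interference.
\end{example}

Let $\set X=\{0,1\}$. Given the input, let the $Y_t\in\{\pm1\}$ be independent with means $\alpha(x_t+\dots+x_{t-r+1})/r$. Fix $r$ and let $\alpha\downarrow0$. A single pulse has $J\sim\alpha^2/(2r)$ and $\sigma(F)\sim\alpha$, so $\Llow_1\sim\alpha/(\sqrt2\,r)$. A run of $\ell$ ones has $J\sim(\ell+O(r))\alpha^2/2$ and $\sigma(F)\sim\ell\alpha$. By convexity of relative entropy, a multiple $(1+o(1))(\alpha/2)Y_1$ of $Y_1$ is a radiometer. Hence $L\sim\alpha/\sqrt2$, and isolated pulses lose a factor of $r$.

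\subsection{Cutting a mixture}

Let $\|\Delta_\mu\|_m$ be the supremum of $\Delta_\mu(f)$ over functions $f$ of $Y_1^m$ with $\sigma(f)\le1$. It measures how visible $\mu$ is through windows of length $m$. The next lemma turns a mixture that is quiet in this weak sense into one that is quiet for every test.

\begin{lemma}\label{lem:cut}
Let $m\ge2$, let $J(\mu)=1$, and let $s=\|\Delta_\mu\|_m$. There is a mixture $\mu'$ of bursts supported in $[1,m]$, of total mass at most $m/\kappa$, such that $J(\mu')\ge m-C$ and $F_{\mu'}=G+R$, where $G$ and $R$ have mean zero and
\begin{gather}
\sigma(G)\le(m+C\log m)s,\qquad\|G\|\le Cs\sqrt m,\label{eq:G}\\
\|S_NR\|\le C(1+s)\sqrt{Nm}\quad\text{for all }N.\label{eq:R}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Let $\bar\mu$ be the sum of all time shifts of $\mu$. For every $t$ we have $\int d_t\dd\bar\mu=1$ and $\bar\mu\{x_t\ne0\}\le1/\kappa$. Let $I=[1,m]$, and let $\mu'$ be the image of $\bar\mu$ under $x\mapsto x[1,m]$, with the zero input discarded. Its mass is at most $m/\kappa$. We measure the activity of $x$ near the two cuts by
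\[
\omega(x)\triangleq\sum_{t\colon x_t\ne0}\bigl(\theta^{|t|}+\theta^{|t-m|}\bigr).
\]
Then $\omega\le C$ and $\int\omega\dd\bar\mu\le C$. Lemma~\ref{lem:local}(d) gives $J(x[1,m])\ge\sum_{t\in I}d_t(x)-C\omega(x)$, so $J(\mu')\ge m-C$. Define
\[
G\triangleq\int(\Lambda_x^I-1)\dd\bar\mu,\qquad
R\triangleq F_{\mu'}-G=\int\bigl(\Lambda_{x[1,m]}-\Lambda_x^I\bigr)\dd\bar\mu .
\]
The integrals converge because, by Lemma~\ref{lem:local}(b),
\begin{equation}\label{eq:tail}
|\Lambda_x^I-1|\le C\omega(x)\quad\text{if $x$ vanishes on $I$.}
\end{equation}

\emph{Step 1: the main term.} Every function $f$ of $Y_I$ has $\E_0[Gf]=\Delta_\mu(f)$. Taking $f=G$ gives $\|G\|^2\le s\,\sigma(G)$. Split the terms of $S_NG$ into residue classes modulo $m+h$. Mixing within each class and the triangle inequality between classes give
\[
\sigma(G)^2\le(m+h)(1+C\theta^h)\|G\|^2 .
\]
Choosing $h=O(\log m)$ with $\theta^h\le1/m$ and combining the two inequalities proves \eqref{eq:G}.

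\emph{Step 2: an envelope.} Individual likelihood ratios can be exponentially large in $m$. We control them by positivity. Let $B\triangleq\int\omega(x)\Lambda_x^I\dd\bar\mu\ge0$, so that $\E_0B\le C$. By \eqref{eq:tail}, $\int(1-\Lambda_x^I)^+\dd\bar\mu\le Cm$. Hence, pointwise,
\[
B\le C+C\int(\Lambda_x^I-1)^+\dd\bar\mu
=C+C\Bigl(G+\int(1-\Lambda_x^I)^+\dd\bar\mu\Bigr)\le C(m+|G|).
\]
Multiplying by $B$ and taking means yields $\|B\|^2\le Cm+C\|B\|\|G\|$. Therefore
\begin{equation}\label{eq:B}
\|B\|\le C(1+s)\sqrt m .
\end{equation}

\emph{Step 3: localizing $R$ at the cuts.} For $j\in\mathbb Z$ let $I_j=[1-j,m+j]$ and $R_j=\E_0[R|Y_{I_j}]$. When $I_j$ is empty, $R_j=0$. Write $u=x[1,m]$.

For $j\ge0$, parts (c) and (b) of Lemma~\ref{lem:local} give
\[
|\Lambda_u-\Lambda_u^{I_j}|\le C\theta^j\omega(x)\Lambda_u\le C\theta^j\omega(x)\Lambda_x^I ,
\]
so $|R-R_j|\le C\theta^jB$. For $j\le0$, part (b) gives
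\[
|\Lambda_u^{I_j}-\Lambda_x^{I_j}|\le C\theta^{|j|}\omega(x)\Lambda_x^{I_j},
\]
so $|R_j|\le C\theta^{|j|}\E_0[B|Y_{I_j}]$. Thus
\begin{equation}\label{eq:incr}
R=\sum_j(R_{j+1}-R_j),\qquad\|R_{j+1}-R_j\|\le C\theta^{|j|}\|B\| .
\end{equation}

\emph{Step 4: near-orthogonality of shifts.} Let $g$ be a function of $Y_{[a,b]}$ with $\E_0[g|Y_{[a,b-1]}]=0$, and let $l=b-a$. By the near-Markov property, the conditional mean of $g$ given all outputs before $b$ has norm at most $C\theta^l\|g\|$. So $|\cov(g,g\circ T^t)|\le C\theta^l\|g\|^2$ for all $t\ne0$. For $|t|>2l$ we use instead the mixing bound $C\theta^{|t|-l}\|g\|^2$. The absolute covariances therefore sum to at most $C\|g\|^2$, uniformly in $l$, and
\[
\|S_Ng\|\le C\sqrt N\|g\| .
\]
Both properties used here are symmetric in time, so the same bound holds if $\E_0[g|Y_{[a+1,b]}]=0$.

By adding the endpoints of $I_{j+1}$ one at a time, we write $R_{j+1}-R_j$ as an orthogonal sum of at most two such functions. Now \eqref{eq:R} follows from \eqref{eq:B} and \eqref{eq:incr}.
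\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:L}}

We begin with the converse. Let $f$ be a radiometer, centered so that $\E_0f=0$. We claim that any sequence of random inputs with $D_n(X)\le\delta+o(1)$ satisfies
\begin{equation}\label{eq:conv}
\sum_{t=1}^n\E\,d_t(X)\le(\sigma(f)+o(1))\sqrt{2n\delta}.
\end{equation}
Let $S$ be the sum of $f$ over the windows contained in $[1,n]$. By \eqref{eq:add}, \eqref{eq:radio}, and Lemma~\ref{lem:local}(b),
\[
\sum_{t=1}^nd_t(x)\le\Delta_{x[1,n]}(f)+O(1)=\E_xS+O(1),
\]
uniformly in $x$. For $\lambda=a/\sqrt n$ with $a>0$ fixed, the variational formula for relative entropy gives
\[
\lambda\,\E_XS\le D_n(X)+\log\E_0e^{\lambda S}.
\]
To bound the last term, let $\ell=\lfloor n^{1/4}\rfloor$ and $h=\lceil\log^2n\rceil$. For each phase $j$ modulo $\ell+h$, let $S^{(j)}$ keep $\ell$ consecutive terms of $S$ out of every $\ell+h$. Then $S$ is the average of the sums $(1+h/\ell)S^{(j)}$, so by Jensen's inequality it suffices to treat each of these. Its runs are independent up to an overall factor $1+o(1)$, by mixing. Each run, multiplied by $\lambda$, is uniformly $o(1)$. A second-order expansion thus gives
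\[
\log\E_0e^{\lambda S}\le a^2\sigma(f)^2/2+o(1).
\]
Optimizing over $a$ proves \eqref{eq:conv}. With \eqref{eq:fano} we get $\varlimsup K_n/\sqrt{n\delta}\le\Lup_m/(1-\epsilon)$.

For achievability, fix a mixture $\mu$ of bursts in $[1,m]$ and a number $a>0$ with $a^2\sigma(F_\mu)^2<2\delta$. Let $N=\lfloor n^{1/4}\rfloor$. For each $u$ and each $t\in[1,N]$, let $U$ be $u$ delayed by $t$ with probability $a\mu(u)/\sqrt n$. Otherwise let $U=0$. The likelihood ratio of $Q_U$ is $1+(a/\sqrt n)S_NF_\mu$, which tends to $1$ uniformly. With $\ell=N+m$ we obtain
\[
\frac n\ell D_\infty(U)\to\frac{a^2\sigma(F_\mu)^2}2<\delta,\qquad
\frac n\ell\,\E J(U)\sim a\sqrt n\,J(\mu).
\]
Lemma~\ref{lem:block} gives $\varliminf K_n/\sqrt{n\delta}\ge\Llow_m$ for every $\epsilon$.

It remains to compare the two bounds. Let
\[
s_m\triangleq\inf\{\|\Delta_\mu\|_m\colon J(\mu)=1\}.
\]
A single pulse shows that $s_m\le C$. The functions of $Y_1^m$, modulo those with $\sigma(f)=0$, form a finite-dimensional Hilbert space with norm $\sigma$. Each $\Delta_\mu$ is represented there by a vector $v_\mu$ of norm $\|\Delta_\mu\|_m$. Let $v$ be the point of least norm in the closure of the convex set $\{v_\mu\colon J(\mu)=1\}$. It has norm $s_m$, and $\langle v_\mu,v\rangle\ge s_m^2$ on this set. If $s_m>0$, then $v/s_m^2$ is an $m$-radiometer. In every case,
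\begin{equation}\label{eq:dual}
s_m\le\sqrt2/\Lup_m .
\end{equation}
Now apply Lemma~\ref{lem:cut} to a mixture with $s\le s_m+1/m$. For large $m$,
\[
\frac{\sqrt2}{\Llow_m}\le\frac{\sigma(F_{\mu'})}{J(\mu')}
\le\frac{(m+C\log m)s+C\sqrt m}{m-C}\le s_m+\frac C{\sqrt m}.
\]
Together with \eqref{eq:dual} this proves \eqref{eq:sandwich}; small $m$ are covered by increasing $C$. Letting $m\to\infty$ proves the remaining claims.\hfill$\blacksquare$

\subsection{A gap above the square root}

One might expect memory to allow arbitrarily slight violations of the square-root law. It does not.

\begin{theorem}\label{thm:gap}
If $L=\infty$, there is a $c>0$ such that, for all $\delta$ and $\epsilon$ and all large $n$,
\[
K_n(\delta,\epsilon)\ge c\,n^{2/3}\delta^{1/3}.
\]
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:L} and \eqref{eq:dual}, $s_m=0$ for every $m$. Apply Lemma~\ref{lem:cut} with $s\le1/m$. Then
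\[
\|S_mF_{\mu'}\|\le m\|G\|+\|S_mR\|\le Cm .
\]
For each $u$ and each $t\in[1,m]$, let $U$ be $u$ delayed by $t$ with probability $\kappa\mu'(u)/m^2$. These probabilities sum to at most one; otherwise let $U=0$. Relative entropy is at most the $\chi^2$-divergence, so for large $m$ and some constant $C_1$,
\[
D_\infty(U)\le\frac{\kappa^2}{m^4}\|S_mF_{\mu'}\|^2\le\frac{C_1}{m^2},\qquad
\E J(U)=\frac{\kappa J(\mu')}m\ge\frac\kappa2 .
\]
Choose $m=\lceil(C_1n/\delta)^{1/3}\rceil$ and $\ell=2m$. Then $(n/\ell)D_\infty(U)\le\delta/2$ and $V_n\ge\kappa n/(4m)$, so Lemma~\ref{lem:block} applies.
\end{IEEEproof}

\section{A General Expression for the Throughput}\label{sec:all}

Let $X$ be a stationary input. On $k$ windows of length $m$, separated by gaps of length $h\ge0$, mixing shows that $Q_0$ is at most $e^{Ck\theta^h}$ times the product of its marginals. Hence $D_{k(m+h)}(X)\ge k(D_m(X)-C\theta^h)$. It follows that $\bar D(X)\triangleq\lim D_n(X)/n$ exists, and that
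\begin{equation}\label{eq:super}
D_m(X)\le(m+h)\bar D(X)+C\theta^h .
\end{equation}
By \eqref{eq:add}, the mutual information rate is $\bar I(X)=\E\,d_0(X)-\bar D(X)$. Define
\[
\Gamma(\eta)\triangleq\sup\{\bar I(X)\colon X\text{ stationary},\ \bar D(X)\le\eta\}.
\]
Replacing $X$ by the all-zero input with probability $1-p$ shows that
\begin{equation}\label{eq:concave}
\Gamma(p\eta)\ge p\,\Gamma(\eta),\qquad0\le p\le1 .
\end{equation}
The next theorem is the counterpart of \cite[Theorem~1]{wwz}. It holds whether or not $L$ is finite.

\begin{theorem}\label{thm:all}
For all $\delta>0$ and $\epsilon\in(0,1)$,
\[
1\le\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}{n\Gamma(\delta/n)}
\le\varlimsup_{n\to\infty}\frac{K_n(\delta,\epsilon)}{n\Gamma(\delta/n)}\le\frac1{1-\epsilon}.
\]
\end{theorem}

Outside the square-root regime we cannot replace relative entropy by a quadratic form. We therefore need a second cutting lemma.

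\begin{lemma}\label{lem:soft}
Let $\zeta>0$, let $m$ be large enough, and let $m^{1/5}\le N\le m/3$. For every random input $X$ there are random times $a\in[1,N]$ and $b\in[m-N,m]$, independent of $X$, such that
\[
D_\infty(X[a,b])\le(1+\zeta)D_m(X)+C_\zeta\frac{\log^3m}N .
\]
Here $C_\zeta$ and the threshold for $m$ depend only on $\zeta$ and the channel.
\end{lemma}

\begin{IEEEproof}
Let $\phi(r)=r\log r-r+1$. A law of density $H$ with respect to $Q_0$ has relative entropy $\E_0\phi(H)$. For $r\ge0$ and $v\ge-\min\{1,r\}$,
\begin{equation}\label{eq:phi}
\phi(r+v)\le(1+\zeta)\phi(r)+C_\zeta\phi(1+v).
\end{equation}
To see this, note that $\phi(1+z)/z^2$ is positive, continuous, and decreasing on $[-1,\infty)$. So the first term suffices when $|v|\le\tau|r-1|$, for a small $\tau=\tau(\zeta)$. Otherwise $|r+v-1|\le(1+1/\tau)|v|$. The second term then suffices, because $\phi(1+z)$ is within constant factors of $|z|\log(1+|z|)$.

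\emph{Step 1: a martingale inequality.} Let $G_0,\dots,G_{2k}$ be a positive mean-one martingale under $Q_0$, with filtration $(\set F_j)$. For $1\le i\le k$, let $H_i>0$ be $\set F_{2i}$-measurable, with
\begin{equation}\label{eq:H}
\E_0[H_i|\set F_{2i-2}]=G_{2i-2},\qquad H_i\le CG_{2i-1}.
\end{equation}
We claim that $\bar H=k^{-1}\sum_iH_i$ satisfies
\begin{equation}\label{eq:mart}
\E_0\phi(\bar H)\le\Bigl(1+\zeta+\frac{C_\zeta}k\Bigr)\E_0\phi(G_{2k})+C_\zeta\frac{1+\log k}k .
\end{equation}
Indeed,
\[
\bar H_i\triangleq\E_0[\bar H|\set F_{2i}]=\frac1k\Bigl(\sum_{j\le i}H_j+(k-i)G_{2i}\Bigr),
\]
and the chain rule gives
\[
\E_0\phi(\bar H)=\E_0\phi(G_0)+\sum_{i=1}^k\E_0\bigl[\bar H_{i-1}\phi(\bar H_i/\bar H_{i-1})\bigr].
\]
Fix $i$, and put $\lambda=1/(k-i+1)$. Let $\gamma$, $\gamma'$, and $\beta$ be the ratios of $G_{2i}$, $G_{2i-1}$, and $H_i$ to $G_{2i-2}$. By convexity, we may drop the terms $j<i$, which are common to $\bar H_i$ and $\bar H_{i-1}$:
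\[
\bar H_{i-1}\phi(\bar H_i/\bar H_{i-1})\le\frac{G_{2i-2}}{k\lambda}\,\phi\bigl((1-\lambda)\gamma+\lambda\beta\bigr).
\]
Apply \eqref{eq:phi} with $r=(1-\lambda)\gamma+\lambda$ and $v=\lambda(\beta-1)$. We have $\phi(r)\le\phi(\gamma)$ and $\beta\le C\gamma'$. If $\gamma'\le2$, then $\phi(1+v)\le C\lambda^2$. If $\gamma'>2$, then $\phi(1+v)\le\lambda\phi(\beta)\le C\lambda\phi(\gamma')$. As $k\lambda\ge1$, the last display is at most
\[
G_{2i-2}\Bigl((1+\zeta)\phi(\gamma)+\frac{C_\zeta}k\bigl(\lambda+\phi(\gamma')\bigr)\Bigr).
\]
By Jensen's inequality, $\E_0[G_{2i-2}\phi(\gamma')]\le\E_0[G_{2i-2}\phi(\gamma)]$. Summing over $i$ and using the chain rule for $G_{2k}$ proves \eqref{eq:mart}.

\emph{Step 2: the two cuts.} Let $h=\lceil\log^2m\rceil$ and $k=\lfloor N/(2h)\rfloor$. We make two cuts in turn. For each, we choose $i$ uniformly from $[1,k]$, independently of everything else.
\begin{itemize}
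\item \emph{Right cut.} Let $t_j=m-(2k-j)h$, and let $\set F_j$ be generated by $Y_{[1,t_j]}$. Set the inputs after $t_{2i-1}$ to zero. Let $\tilde H_i$ be the resulting density on $Y_{[1,\infty)}$.
\item \emph{Left cut}, applied to the outcome of the right cut. Let $t_j=1+(2k-j)h$, and let $\set F_j$ be generated by $Y_{[t_j,\infty)}$. Set the inputs before $t_{2i-1}$ to zero. Let $\tilde H_i$ be the resulting density on the whole output.
\end{itemize}
In each case let $G_j$ be the density on $\set F_j$ before the cut. Then
\[
\E_0[\tilde H_i|\set F_{2i-2}]=G_{2i-2}e^{O(\theta^h)},\qquad
\tilde H_i=\E_0[\tilde H_i|\set F_{2i}]e^{O(\theta^h)},\qquad
\tilde H_i\le CG_{2i-1}.
\]
For the right cut these follow from causality and Lemma~\ref{lem:local}(a). For the left cut they follow from Lemma~\ref{lem:local}(b) and (c). Hence
\[
H_i\triangleq G_{2i-2}\frac{\E_0[\tilde H_i|\set F_{2i}]}{\E_0[\tilde H_i|\set F_{2i-2}]}
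\]
satisfies \eqref{eq:H} and equals $\tilde H_ie^{O(\theta^h)}$. All these densities have logarithms of size $O(m)$. So \eqref{eq:mart} holds for the average of the $\tilde H_i$, with an extra term $O(m\theta^h)$.

For the right cut, $\E_0\phi(G_{2k})=D_m(X)$. For the left cut, $\E_0\phi(G_{2k})$ is the relative entropy produced by the right cut. Applying \eqref{eq:mart} twice and renaming $\zeta$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
Fix $\zeta\in(0,1/2)$. For the converse, let $X$ be the input of an optimal code. Apply Lemma~\ref{lem:soft} with $m=n$ and $N=\lfloor n^{1/4}\rfloor$, and let $U=X[a,b]$. Using \eqref{eq:add} and \eqref{eq:fano}, we get
\[
D_\infty(U)\le(1+\zeta)\delta+o(1),\qquad\E J(U)\ge(1-\epsilon)K_n-O(n^{1/4}).
\]
Form a stationary input $\tilde X$ from independent copies of $U$, separated by $h=\lceil\log^2n\rceil$ zeros, with a uniform phase. Given the phase, consider a window of $k$ periods. By Lemma~\ref{lem:local}(b), deleting the blocks more than $\sqrt k$ periods away changes the relative entropy on this window by $o(1)$ as $k\to\infty$. So Lemma~\ref{lem:block}(a) and convexity give $\bar D(\tilde X)\le(1+2\zeta)\delta/n$ for large $n$. By \eqref{eq:add}, $(n+h)\E\,d_0(\tilde X)\ge\E J(U)-C$. With \eqref{eq:concave}, these yield
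\[
(1-\epsilon)K_n\le(1+2\zeta)(n+h)\Gamma(\delta/n)+O(n^{1/4}).
\]
By Theorem~\ref{thm:L}, $K_n$ is at least of order $\sqrt n$, so the last term is negligible. Letting $\zeta\downarrow0$ proves the converse.

For achievability, use \eqref{eq:concave} to choose, for each large $n$, a stationary $X$ with
\[
\bar D(X)\le(1-\zeta)\delta/n,\qquad\E\,d_0(X)\ge(1-2\zeta)\Gamma(\delta/n).
\]
It suffices to show that $K_n\ge(1-o(1))\,n\E\,d_0(X)$.

Suppose $L<\infty$. By \eqref{eq:super}, $D_n(X)\le\delta+o(1)$. Then \eqref{eq:conv} and Theorem~\ref{thm:L} give
\[
n\E\,d_0(X)\le(L+o(1))\sqrt{n\delta}\le(1+o(1))K_n .
\]

Suppose $L=\infty$. By Theorem~\ref{thm:gap} and the converse just proved, $n\E\,d_0(X)$ is at least of order $n^{2/3}$. Apply Lemma~\ref{lem:soft} with $m=\lfloor n^{3/5}\rfloor$ and $N=\lfloor\sqrt n\rfloor$, and let $U=X[a,b]$. By \eqref{eq:super} with $h=\lceil\log^2n\rceil$,
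\[
\frac nmD_\infty(U)\le(1-\zeta^2)\delta+o(1).
\]
By \eqref{eq:add},
\[
\frac nm\,\E J(U)\ge\frac nm\bigl((m-2N)\E\,d_0(X)-C\bigr)=(1-o(1))\,n\E\,d_0(X).
\]
This is of larger order than $m$, so Lemma~\ref{lem:block}(b) completes the proof.
\end{IEEEproof}

We can now say exactly when memory allows a positive rate.

\begin{corollary}\label{cor:rate}
The covert capacity is
\[
\lim_{\epsilon\downarrow0}\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}n
=\max\{\bar I(X)\colon X\text{ stationary},\ Q_X=Q_0\}.
\]
It is positive if and only if some stationary input, other than the all-zero one, induces the idle output law.
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{thm:all}, the left side equals $\lim_{\eta\downarrow0}\Gamma(\eta)$, which is at least the right side. Take a weak limit $X$ of nearly optimal inputs as $\eta\downarrow0$. Both $\E\,d_0$ and $D_m$ are weakly continuous, by Lemma~\ref{lem:local}. Then \eqref{eq:super} gives $D_m(X)=0$ for all $m$, so $Q_X=Q_0$ and $X$ attains the limit. Finally, Lemma~\ref{lem:local}(d) and \eqref{eq:add} give, for every stationary $X$,
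\begin{equation}\label{eq:density}
\kappa\Pr[X_0\ne0]\le\E\,d_0(X)\le C\Pr[X_0\ne0],
\end{equation}
which proves the last claim.
\end{IEEEproof}

\section{A Two-State Channel with an $n^{6/7}$ Law}\label{sec:67}

Let $\set X=\{0,1\}$, $\set Y=\{\pm1\}$, and $\alpha\in(0,1)$. Each transmitted pulse takes one of two paths with equal probability. It arrives either at once, or one step later with its sign reversed. Formally, with independent fair bits $\xi_t$,
\begin{equation}\label{eq:twopath}
A_t=x_t\xi_t-x_{t-1}(1-\xi_{t-1}),
\end{equation}
and given $(A_t)$ the outputs are independent with means $\alpha A_t$. The idle output consists of independent fair signs.

This is a finite-state channel with binary state $x_t(1-\xi_t)$. It satisfies Condition~\ref{con:fade} by the criterion in Section~\ref{sec:setup}, with $r=1$. It also satisfies Condition~\ref{con:vis}: we have $\E_xY_t=\alpha(x_t-x_{t-1})/2$, and the all-one input gives $\E[Y_0Y_1]=\alpha^2/4$.

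\begin{theorem}\label{thm:67}
For the channel \eqref{eq:twopath}, all $\delta>0$, all $\epsilon\in(0,1/2]$, and all large $n$,
\[
c\,n^{6/7}\delta^{1/7}\le K_n(\delta,\epsilon)\le C\,n^{6/7}\delta^{1/7}.
\]
\end{theorem}

The exponent can be understood as follows. The adversary sees the second difference of the input's pair correlation. Two pulses cannot share a time slot, so this correlation starts from zero. At pulse density $\rho$, it must rise to about $\rho^2$ within about $1/\rho$ steps. Its second difference is then about $\rho^4$ on $1/\rho$ lags, which costs $\rho^7$ nats per channel use.

By Theorem~\ref{thm:all}, it suffices to prove that $\Gamma(\eta)$ has order $\eta^{1/7}$ as $\eta\downarrow0$. Both directions use the following identity. For $t_1<\dots<t_r$, expanding \eqref{eq:twopath} and using $\xi_t(1-\xi_t)=0$ gives
\begin{equation}\label{eq:moments}
\E\prod_{i=1}^rY_{t_i}=\Bigl(\frac\alpha2\Bigr)^r\sum_{e\in\{0,1\}^r}(-1)^{e_1+\dots+e_r}\,\pi(t_1-e_1,\dots,t_r-e_r).
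\end{equation}
Here $\pi(s_1,\dots,s_r)$ is $\Pr[X_{s_1}=\dots=X_{s_r}=1]$ if the $s_i$ are distinct, and is zero otherwise.

\subsection{Converse for Theorem~\ref{thm:67}}

Let $X$ be stationary with $\E X_0=\rho>0$. By \eqref{eq:density}, $\bar I(X)\le C\rho$, so it is enough to show that $\bar D(X)\ge c\rho^7$.

Put $r_k=\pi(0,k)$, so that $r_0=0$, and put $R(z)=\sum_{k\ge1}r_kz^k$ for $0<z<1$. By \eqref{eq:moments}, $\E[Y_0Y_k]=(\alpha^2/4)(2r_k-r_{k-1}-r_{k+1})$ for $k\ge1$. Hence
\begin{equation}\label{eq:gen}
\sum_{k\ge1}z^k\,\E[Y_0Y_k]=\frac{\alpha^2}4(r_1-\Psi),\qquad\Psi\triangleq\frac{(1-z)^2}zR(z).
\end{equation}
Let $\nu$ be the spectral measure of the sequence $\E[X_0X_k]$. It has total mass $\rho$ and an atom of mass at least $\rho^2$ at frequency zero. In terms of $t=(1-z)/(1+z)$, the Poisson-kernel formula reads
\[
M(t)\triangleq t\bigl(\rho+2R(z)\bigr)=\int\frac{t^2}{t^2\cos^2(\varphi/2)+\sin^2(\varphi/2)}\dd\nu(\varphi).
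\]
So $M$ is nondecreasing and at least $\rho^2$. As a function of $t$,
\[
\Psi(t)=\frac{2t\,(M(t)-t\rho)}{1-t^2}.
\]
At $t=\rho/4$ we obtain
\[
\Psi(2t)-\Psi(t)\ge\frac{2t\,(M(t)-3t\rho)}{1-t^2}\ge\frac{\rho^3}8 .
\]
Thus, at one of the two corresponding values of $z$, the sum in \eqref{eq:gen} has absolute value at least $\alpha^2\rho^3/64$. Both values satisfy $1-z\ge\rho/4$.

For that $z$, let $Z=\sum_{1\le i<j\le n}z^{j-i}Y_iY_j$. We use the exponential-moment form of the Hanson--Wright inequality \cite[proof of Theorem~1.1]{rv}. It states that, for independent fair signs and a matrix $\mathsf A$ with zero diagonal,
\[
\log\E\exp(\lambda Y^{\mathsf T}\mathsf AY)\le C\lambda^2\|\mathsf A\|_{\mathrm F}^2
\quad\text{whenever }|\lambda|\le c/\|\mathsf A\|_{\mathrm{op}} .
\]
The matrix of $Z$ has $\|\mathsf A\|_{\mathrm F}^2\le4n/\rho$ and $\|\mathsf A\|_{\mathrm{op}}\le4/\rho$. Since $D_n(X)\ge\lambda\E_XZ-\log\E_0e^{\lambda Z}$, a suitable choice of sign gives
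\[
\bar D(X)\ge|\lambda|\frac{\alpha^2\rho^3}{64}-\frac{C\lambda^2}\rho,\qquad|\lambda|\le c\rho .
\]
Taking $|\lambda|$ to be a small constant times $\rho^4$ yields $\bar D(X)\ge c\rho^7$.

\subsection{Achievability for Theorem~\ref{thm:67}}

We use pulses that repel each other. For $\rho\in(0,1)$, let $q=(1-\rho)/(1+\rho)$ and $\lambda=q^2$, so that $1-\lambda\le4\rho$. Let the ones of $X$ form a stationary renewal process whose spacing equals $k\ge1$ with probability $k(1-q)^2q^{k-1}$. The mean spacing is $1/\rho$. The spacing has generating function $g(z)=(1-q)^2z/(1-qz)^2$, and
\[
\frac1{1-g(z)}=1+\sum_{k\ge1}\rho(1-\lambda^k)z^k .
\]
Therefore, for $s_1\le\dots\le s_r$,
\begin{equation}\label{eq:pi}
\pi(s_1,\dots,s_r)=\rho^r\prod_{i=1}^{r-1}\bigl(1-\lambda^{s_{i+1}-s_i}\bigr).
\end{equation}
This remains valid when two of the $s_i$ coincide, so it can be substituted into \eqref{eq:moments}.

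Expand the product in \eqref{eq:pi}. Each term divides $1,\dots,r$ into groups of consecutive indices, and a group from $i$ to $j$ contributes $(-1)^{j-i}\lambda^{s_j-s_i}$. Unless every group has exactly two members, some $s_i$ is absent from the term, and the sum over $e_i$ in \eqref{eq:moments} cancels it. So all moments of odd order vanish, and
\[
\E\prod_{i=1}^{2l}Y_{t_i}=\prod_{j=1}^l\beta\,\lambda^{t_{2j}-t_{2j-1}-1},\qquad
\beta\triangleq\Bigl(\frac{\alpha\rho(1-\lambda)}2\Bigr)^2 .
\]
By Parseval's identity, the second moment under $Q_0$ of the likelihood ratio on $Y_1^n$ is the sum of the squares of these moments over all subsets of $[1,n]$. A subset of even size is determined by the left ends and the lengths of its pairs. The sum is thus at most $(1+\beta^2/(1-\lambda^2))^n$. Its logarithm bounds $D_n(X)$, so
\[
\bar D(X)\le\frac{\beta^2}{1-\lambda^2}\le4\rho^7 .
\]
By \eqref{eq:density}, $\Gamma(4\rho^7)\ge\kappa\rho-4\rho^7$. This completes the proof of Theorem~\ref{thm:67}.

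\section{Undecidability of the Square-Root Law}\label{sec:undec}

The criterion in Theorem~\ref{thm:L} involves windows of unbounded length. We now show that this cannot be avoided. We reduce from probabilistic automata, which Elkouss and P\'erez-Garc\'ia \cite{elkouss} used to prove uncomputability of ordinary capacity.

\begin{theorem}\label{thm:undec}
No algorithm decides whether $L<\infty$ for a given finite-state channel with rational transition probabilities. This remains so under the promise that the channel satisfies Conditions~\ref{con:fade} and~\ref{con:vis} and has either $L<\infty$ or positive covert capacity.
\end{theorem}

\begin{IEEEproof}
Consider a probabilistic finite automaton with rational probabilities and alphabet $\Sigma$, which accepts the word $w$ with probability $p(w)$. It is undecidable whether $p(w)>1/2$ for some $w$ \cite{paz,gimbert}.

We build a channel whose inputs are $0$, the letters of $\Sigma$, and two separators $\#$ and $\#'$. The \emph{class} of a letter is the letter itself, and both separators have class $\#$. There are $q=|\Sigma|+1$ classes. The state records whether the previous input was $0$, and holds a copy of the automaton, which may be dead. A separator restarts the automaton. A letter advances a live automaton with probability $1/2$, and otherwise leaves it dead. The input $0$ kills it.

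The output has three components, which are independent given the input and the state before its update.
\begin{itemize}
\item $Y_t'$ is the class of $x_t$ with probability $1/2$, and a uniform class otherwise. It is uniform if $x_t=0$.
\item $Y_t''\in\{\pm1\}$ has mean $1/2$ if $x_t=\#'$. If $x_t=\#$ and the automaton is alive, its mean is $1/2$ in an accepting state and $-1/2$ in any other. In all other cases its mean is zero.
\item $Y_t'''\in\{\pm1\}$ has mean $1/2$ if exactly one of $x_{t-1}$ and $x_t$ is $0$, and mean zero otherwise.
\end{itemize}
Each run of the automaton affects at most one output, so the outputs are independent given $x$. If $x_t=\#$ is preceded by a separator and then a word $w$, the mean of $Y_t''$ given $x$ is
\[
a(w)=2^{-|w|-1}(2p(w)-1),
\]
where $|w|$ is the length of $w$. At any other occurrence of $\#$ it is zero. So Condition~\ref{con:fade} holds with $\theta=1/2$. The component $Y'$ ensures Condition~\ref{con:vis}.

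Suppose $a(w)\le0$ for all $w$. Draw the classes independently and uniformly. At each position of class $\#$, randomize independently between $\#$ and $\#'$ so that $Y_t''$ has mean zero given the classes. This stationary input has $Q_X=Q_0$. By Corollary~\ref{cor:rate}, the covert capacity is positive.

Suppose instead that $a(w)>0$ for some $w$. Let $v_1\cdots v_m=\#w\#$, and define
\[
f_1=\bigl(Y_m''-a(w)\bigr)\prod_{i=1}^m\Bigl(2\cdot\mathbf 1\{Y_i'=v_i\}-\frac1q\Bigr).
\]
The $i$th factor of the product has mean $1/q$ if $x_i=0$. Otherwise its mean is the indicator that $x_i$ has class $v_i$. Thus $\E_0f_1=-a(w)q^{-m}$, while $\E_xf_1\ge0$ if $x_1,\dots,x_m$ are all nonzero.

Let a burst $u$ switch $b$ times between zero and nonzero symbols. At least $|u|-mb$ windows are entirely nonzero, and each contributes at least $a(w)q^{-m}$ to $\Delta_u(f_1)$. All-zero windows contribute nothing. At most $mb$ windows are mixed, and each contributes a bounded amount. Since $\Delta_u(Y_1''')=b/2$, a large enough constant $M$ gives
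\[
\Delta_u(f_1+MY_1''')\ge a(w)q^{-m}|u|
\]
for every burst $u$. So a radiometer exists, and $L<\infty$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:L} extends to a receiver and an adversary with different channels, both satisfying Condition~\ref{con:fade}. Only the receiver's channel needs Condition~\ref{con:vis}. One computes $J$ and $d_t$ from the receiver's channel, and $F_\mu$, $\Delta_u$, and $\sigma$ from the adversary's. The only change in the proof is in Lemma~\ref{lem:block}(b), where the term subtracted in the lower bound on $I_*$ becomes the receiver's output relative entropy. For the input used in Theorem~\ref{thm:L}, this term totals $O(1)$ over all blocks, by the same calculation as for the adversary. We make no such claim for Theorems~\ref{thm:gap} and~\ref{thm:all}.

Theorems~\ref{thm:gap} and~\ref{thm:67} place the infimum of the growth exponents above $1/2$ between $2/3$ and $6/7$. We do not know its value, nor which other exponents occur.

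Finally, our results concern a fixed channel with finite alphabets as $n$ grows. In this setting, fading memory yields a positive rate only through exact imitation of the idle process, and a slowly varying noise level does not by itself break the square-root law. Continuous alphabets, and coherence times that grow with $n$, require estimates beyond those given here.

\end{document}
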